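\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\eE}{\mathfrak E}
\newcommand{\eF}{\mathfrak F}
\newcommand{\eL}{\mathfrak L}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\col}{col}

\begin{document}

\title[The Two Variable Fej\'er-Riesz Theorem by Row Reduction]
{The Two Variable Matrix Fej\'er-Riesz Theorem by Row Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Hilbert's four square theorem for rational functions and Euclid's
  algorithm are used to give a short proof that a non-negative matrix
  valued trigonometric polynomial of degree $(d_1,d_2)$ is a sum of
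  two hermitian squares of analytic polynomials.  It is also a sum of
  at most $2d_2$ such squares with factors of degree at most $2d_2$ in
  the second variable, and this degree bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fej\'er and Riesz showed that a trigonometric polynomial which is
non-negative on the unit circle $\T$ is the squared modulus of a
polynomial.  On the torus $\T^2$ one square is not enough.  A sum of
squares of rational functions has been available since Hilbert, and
the problem is to get rid of the denominators.  The purpose of this
paper is to do so by row reduction, for matrix coefficients as well as
scalar ones.

Write $\cT_1=\C[z^{\pm1}]$ and $\cT_2=\C[z^{\pm1},w^{\pm1}]$.  A
\emph{trigonometric polynomial} is a matrix over one of these rings.
It is \emph{analytic} if no negative powers occur, and its
\emph{degree} in a variable is the largest absolute value of an
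exponent of that variable.  For a matrix $F$ of rational functions put
\[
  F^*(z,w)=F(1/\bar z,1/\bar w)^*.
\]
This is again rational, and on $\T^2$ it is the pointwise adjoint.
Call $F^*F$ a \emph{hermitian square}, and call a square matrix $U$
\emph{unitary} if $U^*U=I$.  A trigonometric polynomial is
\emph{positive} if its values on the circle or torus are positive
semidefinite.

Apart from textbook algebra and Weierstrass approximation, two
classical results are used without proof.  For the first, see
\cite{Youla,Rosenblum}; the factor is the outer one, padded with zero
rows if necessary.  For the second, see \cite{Hilbert,Pfister}.

\begin{theorem}[Fej\'er-Riesz theorem]
  \label{thm:fr}
  If $G$ is a positive $m\times m$ matrix over $\cT_1$ of rank at most
  $r$ on $\T$, then $G=P^*P$ for an analytic $r\times m$ polynomial
  $P$.
\end{theorem}

\begin{theorem}[Hilbert's theorem]
  \label{thm:hilbert}
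  A polynomial in $\R[t,x]$ which is non-negative on $\R^2$ is a sum
  of four squares in the field $\R(t,x)$.
\end{theorem}

Strictly positive trigonometric polynomials are sums of hermitian
squares in any number of variables~\cite{D04}.  When zeros are
allowed, Scheiderer proved that this remains so for scalar polynomials
in two variables~\cite{S06}, with no degree bound depending only on
the degree of the polynomial~\cite{S05}, and that it fails in three
variables~\cite{S00}.  The main theorem of Dritschel~\cite{D} asserts
that a positive matrix polynomial of degree $(d_1,d_2)$, $d_2\geq1$,
is a sum of at most $2d_2$ hermitian squares of analytic polynomials,
of some finite degree in $z$ and of degree at most $2d_2-1$ in $w$.

As it stands, that assertion is false.  Dritschel, Klep, McCullough
and Vol\v{c}i\v{c}~\cite{DKMV} located a gap in its proof and gave a
$4\times4$ counterexample to the degree bound with $d_2=1$.  They then
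proved that a factorization exists, without bounding the degrees or
the number of squares.  Theirs appears to be the only earlier complete
proof in the matrix case, and it applies to all nonsingular real
affine surfaces with compact set of real points.  It starts from
Scheiderer's theorem on sums of squares in discrete valuation rings,
and matches the local factorizations by Witt's extension theorem.
These are patched over the height one primes into a reflexive module,
which is projective because the surface is regular.  The
Positivstellens\"atze of Schm\"udgen and of Scherer and Hol finish the
argument.

On the torus all of this can be avoided, and more can be proved.

\begin{theorem*}[Two variable Fej\'er-Riesz theorem]
  Let $Q$ be a positive $n\times n$ trigonometric polynomial of degree
  $(d_1,d_2)$ in $(z,w)$, where $d_2\geq1$.
  \begin{enumerate}
  \item[(i)] $Q$ is a sum of two hermitian squares of $n\times n$
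    analytic polynomials.
  \item[(ii)] $Q$ is a sum of at most $\min\{2d_2,d_2+2\}$ hermitian
    squares of $n\times n$ analytic polynomials of degree at most
    $2d_2$ in $w$.
  \end{enumerate}
  For every $d_2$, the degree bound $2d_2-1$ fails for some
  $2\times2$ polynomial $Q$, however many squares are allowed.
\end{theorem*}

Part (i) contains the torus theorem of~\cite{DKMV} and improves on the
number of squares claimed in~\cite{D}.  Part (ii) contains the whole
statement of~\cite{D} with one change, $2d_2$ in place of $2d_2-1$,
and by the last sentence this change is forced.

The proof of (i) has two steps.  In Section~\ref{sec:rational}, a
classical argument makes Hilbert's rational factor polynomial in $w$,
leaving a denominator in $z$ alone.  In Section~\ref{sec:unitary} the
linear factors $z-a$ of this denominator are cancelled one at a time.
Cancellation is immediate if the numerator is in echelon form at
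$z=a$.  The key observation is that this can always be arranged,
because at a point $a$ off the circle \emph{every elementary row
  operation is the value of a unitary trigonometric polynomial}.  No
result on strictly positive polynomials in two variables is used, and
Theorem~\ref{thm:fr} enters only for a scalar polynomial of degree
one.  The proof of (i) ends with Theorem~\ref{thm:two}, and the rest
of Section~\ref{sec:main} concerns degrees.

Hilbert's theorem has an analogue in every dimension~\cite{Pfister},
so it does not account for the difference between two variables and
three.  The difference is that the first step clears only one variable
from the denominator, and what remains splits into linear factors in
general only when a single variable is left.

\section{Rational factorizations of trigonometric polynomials}
\label{sec:rational}

Let $K=\C(z)$ and
\[
  t=i\,\frac{1+z}{1-z},\qquad x=i\,\frac{1+w}{1-w}.
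\]
Then $t^*=t$, $x^*=x$ and $\C(z,w)=K(x)=\C(t,x)$, and the elements of
this field fixed by $*$ form $\R(t,x)$.  For $f\in K(x)$, let $\deg f$
be the degree in $x$ of its numerator minus that of its denominator.
A nonzero column $v$ over $K(x)$ has the form $cx^e$ plus terms of
lower degree, where $e=\deg v$ is an integer and the \emph{leading
  coefficient} $c$ is a nonzero column over $K$.  Evaluation on $\T$
shows that $c^*c\neq0$, and so
\begin{equation}
  \label{eq:deg}
  \deg v^*v=2\deg v .
\end{equation}

The first lemma is a matrix form of Cassels' theorem~\cite{Cassels},
and is essentially known; see Tignol~\cite{Tignol}.  Its proof follows
the usual lattice method, as in~\cite{Gerstein}.  A self-dual module
also appears in~\cite{DKMV}, but here the ring is a principal ideal
domain and the module is given by a formula.

\begin{lemma}
  \label{lem:cassels}
  Let $F$ be an $N\times n$ matrix over $K(x)$ such that $F^*F$ has
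  entries in $K[x]$.  Then $F^*F=P^*P$ for an $N\times n$ matrix $P$
  over $K[x]$.
\end{lemma}

\begin{proof}
  For a $K[x]$-submodule $\eL$ of $K(x)^N$, let
  $\eL^\#=\{v: u^*v\in K[x]\text{ for all }u\in\eL\}$.  Put
  $\eE=K[x]^N=\eE^\#$.  Call $\eL$ a lattice if it is finitely
  generated and spans $K(x)^N$.  A lattice is free, so it equals
  $B\eE$ for an invertible matrix $B$ over $K(x)$.  Then
  $\eL^\#=(B^*)^{-1}\eE$ is a lattice and $\eL^{\#\#}=\eL$.

  By hypothesis, $\eF=FK[x]^n$ satisfies $\eF\subseteq\eF^\#$.  Hence
  the lattice $\eL=\eF+(\eF+\eE)^\#$ satisfies
  \[
    \eL^\#=\eF^\#\cap(\eF+\eE)=\eF+(\eF^\#\cap\eE)=\eL .
  \]
  So if $\eL=B\eE$, then $B^*B$ is an invertible matrix over $K[x]$,
  and $F=BC$ with $C$ over $K[x]$.

  By \eqref{eq:deg}, the columns $b_j$ of any such $B$ have degrees
  $e_j\geq0$.  Choose $B$ with $\sum e_j$ least.  The leading
  coefficients $c_j$ of the columns are then independent over $K$.
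  Indeed, given a nontrivial relation $\sum\lambda_jc_j=0$, take $e_k$
  largest subject to $\lambda_k\neq0$; replacing $b_k$ by
  $\sum\lambda_jx^{e_k-e_j}b_j$ lowers the sum.  Therefore
  \[
    \textstyle\sum e_j=\deg\det B=\frac12\deg\det B^*B=0 .
  \]
  Thus every $e_j$ is $0$, and $B$ has a finite value $B_\infty$ at
  $x=\infty$.  The polynomial $B^*B$ must then equal
  $B_\infty^*B_\infty$.  Take $P=B_\infty C$.
\end{proof}

\begin{lemma}
  \label{lem:rational}
  Let $Q$ be a positive $n\times n$ matrix over $\cT_2$ of degree $d$
  in $w$.  Then $Q=F^*F$, where $F=\sum_{k=0}^dF_kw^k$ and the $F_k$
  are $2n\times n$ matrices over $K$.
\end{lemma}

\begin{proof}
  Since $w=(x-i)/(x+i)$, the matrix $\tilde Q=(1+x^2)^dQ$ has entries
  in $K[x]$ of degree at most $2d$.  Diagonalize it as a hermitian
  form over the field $K(x)$, so that $\tilde Q=T^*DT$ with $T$
  invertible and $D$ diagonal.  Each diagonal entry has the form
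  $f/g=fg/g^2$, where $f,g\in\R[t,x]$ and $fg\geq0$ on a dense subset
  of $\R^2$, hence everywhere.  By Theorem~\ref{thm:hilbert} it equals
  \[
    h_1^2+h_2^2+h_3^2+h_4^2
    =(h_1+ih_2)^*(h_1+ih_2)+(h_3+ih_4)^*(h_3+ih_4),
    \qquad h_j\in\R(t,x).
  \]
  So $\tilde Q$ is the hermitian square of a $2n\times n$ matrix over
  $K(x)$, and by Lemma~\ref{lem:cassels}, of a $2n\times n$ matrix $P$
  over $K[x]$.  By \eqref{eq:deg}, $P$ has degree at most $d$.  As
  $1/(x+i)=(1-w)/(2i)$ and $x/(x+i)=(1+w)/2$, the matrix
  $F=(x+i)^{-d}P$ has the required form.
\end{proof}

\section{Unitary row operations}
\label{sec:unitary}

Let $E_{jk}$ denote the matrix units.  Left multiplication by an
\emph{elementary matrix} $I+bE_{jk}$, $j\neq k$, adds a multiple of
one row to another.  The next lemma is an elementary instance of what
is known for algebraic groups as strong approximation.  Part (i) of
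the main theorem needs only the case $q=z-a$.

\begin{lemma}
  \label{lem:lift}
  Let $\cT$ be $\cT_1$ or $\cT_2$, and let $q\in\C[z]$ have all its
  zeros in $0<|z|<1$.  Every elementary matrix over $\cT$ is congruent
  modulo $q$ to a unitary matrix over $\cT$.
\end{lemma}

\begin{proof}
  It is enough to treat the $2\times2$ matrices $I+bE_{12}$.  Let $J$
  be the set of $b\in\cT$ for which the claim holds.  Products of
  unitaries are unitary, so $J$ is closed under addition.  Conjugation
  by $\diag(\mu,1)$ shows that $\mu J\subseteq J$ for each monomial
  $\mu\in\cT$ whose coefficient has modulus one.  Every element of
  $\cT$ is a finite sum of such monomials.  Hence $J$ is an ideal, and
  clearly $q\in J$.

  For small $\epsilon>0$, the scalar Fej\'er-Riesz theorem gives
  $p\in\C[z]$ with $p^*p=2\epsilon-\epsilon^2q^*q$.  Then
  \[
    \begin{pmatrix}
      1-\epsilon q^*q & pq^*\\ -p^*q & 1-\epsilon q^*q
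    \end{pmatrix}
  \]
  is unitary and is congruent to $I+pq^*E_{12}$.  So $pq^*\in J$, and
  since $p^*p\equiv2\epsilon$ modulo $q$, also $q^*\in J$.  But $q$
  and $q^*$ have no common zero, so $1\in J$.
\end{proof}

In one variable, poles are cancelled from a factorization by means of
constant unitary matrices; see for example~\cite[Section~2]{HS}.
Lemma~\ref{lem:lift} allows the same to be done in the presence of a
second variable.

\begin{lemma}
  \label{lem:cancel}
  Let $H$ and $Q$ be matrices over $\cT_2$ with $H^*H=q^*q\,Q$, where
  $0\neq q\in\C[z]$.  Then $Q=P^*P$ for a matrix $P$ over $\cT_2$ of
  the same size as $H$.
\end{lemma}

\begin{proof}
  By induction on the degree of $q$, it suffices to take $q=z-a$.  If
  $a=0$, then $q^*q=1$.  If $|a|=1$, then $H(a,w)=0$ for all $w\in\T$,
  and $P=H/q$ works.  Since $|z-a|=|a|\,|z-1/\bar a|$ on $\T$, the
  remaining cases reduce to $0<|a|<1$.

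  By Euclid's algorithm in $\C[w^{\pm1}]$, a product of elementary
  matrices brings $H(a,\cdot)$ to echelon form, up to the order of the
  rows.  By Lemma~\ref{lem:lift} this product is $U(a,\cdot)$ for a
  unitary $U$ over $\cT_2$.  Replace $H$ by $UH$, which leaves $H^*H$
  unchanged, and let $h_j$ be its rows.  The nonzero rows among the
  $h_j(a,\cdot)$ are now linearly independent over $\C[w^{\pm1}]$.
  Setting $z=a$ in $H^*H=q^*q\,Q$ gives
  \[
    \sum_j h_j^*(a,\cdot)\,h_j(a,\cdot)=0 .
  \]
  Each row of this matrix identity is a linear relation among the
  $h_j(a,\cdot)$.  So for each $j$, either $h_j(a,\cdot)=0$ or
  $h_j^*(a,\cdot)=0$.  That is, $h_j$ is divisible by $q$ or by $q^*$.
  In both cases the quotient $p_j$ satisfies
  $h_j^*h_j=q^*q\,p_j^*p_j$.  Let $P$ have rows $p_j$.
\end{proof}

\section{The factorization theorem and its degree bound}
\label{sec:main}

Throughout this section $Q=\sum_{k=-d}^dQ_k(z)w^k$ is a positive
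$n\times n$ trigonometric polynomial, with $d=d_2\geq1$.

\begin{theorem}
  \label{thm:two}
  There are $n\times n$ analytic polynomials $P_1,P_2$ with
  $Q=P_1^*P_1+P_2^*P_2$.
\end{theorem}

\begin{proof}
  Take $F$ from Lemma~\ref{lem:rational}, and let $q\in\C[z]$ be a
  common denominator of its entries.  Lemma~\ref{lem:cancel} with
  $H=qF$ gives $Q=P^*P$, where $P$ is a $2n\times n$ matrix over
  $\cT_2$.  Multiply $P$ by a power of $zw$ to make it analytic, and
  let $P_1$ and $P_2$ be its upper and lower halves.
\end{proof}

This proves part (i).  Euclid's algorithm may raise the degree in $w$,
so for part (ii) the denominator of $F$ is removed differently.  The
coefficients $F_k$ have no poles on $\T$, because
$\sum F_k^*F_k=Q_0$.  Set $F_k=0$ for $k<0$ and for $k>d$.

Call $G=(G_{km})$ a \emph{Gram matrix} for $Q$ if its blocks are
$n\times n$ matrices over $K$, the indices run over $2d+1$ consecutive
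integers, and $Q=\sum G_{km}w^{m-k}$.  As in \cite{D04,GL,D}, the aim
is a positive Gram matrix over $\cT_1$, to which Theorem~\ref{thm:fr}
can be applied.  The proof of the next lemma borrows the identity
behind the Kalman-Yakubovich-Popov lemma.  Approximating coefficients
in one variable is a device used by Marshall~\cite{Marshall} for the
strip.

\begin{lemma}
  \label{lem:gram}
  $Q$ has a positive Gram matrix over $\cT_1$ of rank at most
  $(d+2)n$.
\end{lemma}

\begin{proof}
  For integers $k,m$ put $M_{km}=\sum_{j\geq0}F_{k+j}^*F_{m+j}$.  This
  equals $Q_{m-k}$ if $\min\{k,m\}\leq0$, vanishes if $\max\{k,m\}>d$,
  and satisfies
  \begin{equation}
    \label{eq:rec}
    M_{km}=F_k^*F_m+M_{k+1,m+1}.
  \end{equation}
  Let $M=(M_{km})_{k,m=1}^d$, and form the block columns
  \[
    C=\col(F_1^*,\dots,F_d^*),\qquad
    \Psi_m=\col(M_{1m},\dots,M_{dm}),\qquad
    Z_m=\col(F_m,\Psi_{m+1}).
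  \]
  Note that $Z_m=0$ for $|m|>d$.  If $S$ is the block shift
  $(y_1,\dots,y_d)\mapsto(y_2,\dots,y_d,0)$, then \eqref{eq:rec} gives
  $\Psi_m=(C\ \ S)Z_m$.  For a hermitian $dn\times dn$ matrix $L$ over
  $\cT_1$, define
  \[
    \Omega=\begin{pmatrix}I_{2n}&0\\0&L\end{pmatrix}
    -(C\ \ S)^*L\,(C\ \ S)
  \]
  and
  \begin{equation}
    \label{eq:G}
    G_{km}=Z_k^*\Omega Z_m
    =F_k^*F_m+\Psi_{k+1}^*L\Psi_{m+1}-\Psi_k^*L\Psi_m .
  \end{equation}
  The terms involving $L$ telescope along each diagonal, so
  $G=(G_{km})_{k,m=-d}^d$ is a Gram matrix for $Q$.  Its rank is at
  most $(d+2)n$, the size of $\Omega$.  It remains to choose $L$.

  Suppose that
  \begin{equation}
    \label{eq:L}
    L,\quad LM,\quad ML\quad\text{and}\quad M-MLM
    \quad\text{have entries in }\cT_1 .
  \end{equation}
  Then $\Psi_k^*L\Psi_m-M_{km}$ has entries in $\cT_1$ for all $k,m$.
  Indeed, for $1\leq k,m\leq d$ it is a block of $MLM-M$, and for
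  $\max\{k,m\}>d$ it is zero.  For $k\leq0$, each of $\Psi_k$,
  $L\Psi_m$ and $M_{km}$ is over $\cT_1$, and the case $m\leq0$
  follows by taking adjoints.  By \eqref{eq:rec} and \eqref{eq:G}, $G$
  is then over $\cT_1$.

  To solve \eqref{eq:L}, use the Smith form to write
  $M=V\diag(a_j/b_j)W$, with $V,W$ invertible over $\C[z]$ and
  $\alpha_ja_j+\beta_jb_j=1$ in $\C[z]$.  Then
  $W^{-1}\diag(\alpha_jb_j)V^{-1}$ is a solution.  Since $M^*=M$, so
  is its hermitian part $L_0$.  Choose $q\in\C[z]$ without zeros on
  $\T$ such that $qM$ is polynomial.  Then $L=L_0+q^*qX$ solves
  \eqref{eq:L} for every hermitian $X$ over $\cT_1$.  By the
  Weierstrass theorem, these solutions are uniformly dense in the
  continuous hermitian matrix functions on $\T$.

  It is therefore enough to find a constant $L$ for which $\Omega$ is
  positive definite on $\T$.  Let $D=\diag(I_n,2I_n,\dots,dI_n)$, so
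  that $D-S^*DS=I$.  For $L=\epsilon D$, the lower right block of
  $\Omega$ is $\epsilon I$, and its Schur complement is
  $I-\epsilon C^*(D+DSS^*D)C$.  This is positive definite on $\T$ for
  small $\epsilon>0$, since $C$ is bounded there.
\end{proof}

As $d+2\leq2d$ for $d\geq2$, only the case $d=1$ needs a smaller rank.
This is obtained from Lemma~\ref{lem:lift}.

\begin{lemma}
  \label{lem:one}
  If $d=1$, then $Q$ has a positive Gram matrix over $\cT_1$ of rank
  at most $2n$.
\end{lemma}

\begin{proof}
  Let $\Phi=(F_0\ \ F_1)$ and $\Pi=\diag(I_n,0_n)$.  For
  $V\in GL_{2n}(K)$ put $Y=V^{-1}\Pi V$ and
  \[
    G(V)=\begin{pmatrix}\Phi^*(I-Y)\Phi&0\\0&0_n\end{pmatrix}
    +\begin{pmatrix}0_n&0\\0&\Phi^*Y\Phi\end{pmatrix}.
  \]
  This is a Gram matrix for $Q$ of rank at most $2n$.  It is positive
  semidefinite on $\T$ if $V$ is unitary.

  \emph{For each $a\neq0$ there is $V_a\in SL_{2n}(K)$ such that
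    $G(V_a)$ has no pole at $a$.}  The off-diagonal blocks of
  $\Phi^*\Phi=(\gamma_{lm})_{l,m=1}^{2n}$ are $Q_{\pm1}$, and have no
  pole at $a$.  Apply Gaussian elimination, taking as pivot a nonzero
  entry $\gamma_{jk}$ of least order at $a$ (a pole has negative
  order) and subtracting the rank one matrix
  $T_j=(\gamma_{lk}\gamma_{jm}/\gamma_{jk})_{l,m}$.  The $(l,m)$ entry
  of $T_j$ has a pole at $a$ only if $\gamma_{lk}$, $\gamma_{jm}$ and
  $\gamma_{jk}$ all do, and then $l,k,j,m$ lie in the same half of
  $\{1,\dots,2n\}$.  So the off-diagonal blocks of the remainder again
  have no pole at $a$, and the step can be repeated.  A pivot row
  becomes zero and stays zero.  With $T_j=0$ for rows which are never
  used, the result is $\Phi^*\Phi=\sum_{j=1}^{2n}T_j$, where poles of
  $T_j$ at $a$ are confined to the upper left block if $j\leq n$, and
  to the lower right block if $j>n$.

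  Write $T_j=c_jr_j$, where $r_j$ is the pivot row or zero.  The
  nonzero $r_j$ are a basis for the row space of $\Phi^*\Phi$.  This
  is also the row space of $\Phi$, since $\Phi^*\Phi v=0$ implies
  $\Phi v=0$.  Hence there is an invertible $V_a$ such that $V_a\Phi$
  has rows $r_j$.  By independence, the $j$th column of
  $\Phi^*V_a^{-1}$ is $c_j$ whenever $r_j\neq0$.  So for $V=V_a$,
  \[
    \Phi^*Y\Phi=\sum_{j\leq n}T_j,\qquad
    \Phi^*(I-Y)\Phi=\sum_{j>n}T_j .
  \]
  Thus only the central block of $G(V_a)$ can have a pole at $a$.  It
  has none either, since the three diagonal blocks sum to $Q_0$.
  Rescaling a row of $V_a$ makes the determinant $1$ without changing
  $Y$.

  Let $\Sigma$ be the set of poles of $\Phi$ or $\Phi^*$ in $0<|z|<1$,
  let $q=\prod_{a\in\Sigma}(z-a)$, and let $\mathcal U$ be the group
  of $2n\times2n$ unitary matrices over $\cT_1[1/(q^*q)]$.

  \emph{Every family $(V_a)_{a\in\Sigma}$ in $SL_{2n}(K)$ can be
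    approximated by some $U\in\mathcal U$, in the sense that $U-V_a$
    vanishes to any prescribed order at $a$ for all $a\in\Sigma$.}
  The families with this property are closed under products, and
  elementary matrices generate $SL_{2n}(K)$.  So it suffices to take
  $V_a=I+b_aE_{jk}$ with $j\neq k$ fixed and $b_a\in K$.  Choose $s$
  so that, with $\theta=(q/q^*)^s$, no $\theta b_a$ has a pole at its
  point $a$.  Given $m$, take $b\in\C[z]$ agreeing with $\theta b_a$
  to order $m+s$ at each $a$.  Lemma~\ref{lem:lift} gives a unitary
  over $\cT_1$ congruent to $I+bE_{jk}$ modulo $q^{m+s}$.  Divide its
  $j$th row by $\theta$ and multiply its $j$th column by $\theta$.  As
  $\theta^*\theta=1$, the result lies in $\mathcal U$, and it agrees
  with $V_a$ to order $m$ at each $a$.

  For a sufficiently close approximation $U$ to the family found
  above, $G(U)$ has no poles in $\Sigma$.  Being hermitian, it has
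  none at the points $1/\bar a$, $a\in\Sigma$.  The matrices $\Phi$,
  $\Phi^*$, $U$ and $U^*$ have no other poles in $\C\setminus\{0\}$,
  so $G(U)$ is over $\cT_1$.
\end{proof}

\begin{theorem}
  \label{thm:degree}
  $Q$ is a sum of $s=\min\{2d,d+2\}$ hermitian squares of $n\times n$
  analytic polynomials of degree at most $2d$ in $w$.
\end{theorem}

\begin{proof}
  By Lemmas~\ref{lem:gram} and~\ref{lem:one}, $Q$ has a positive Gram
  matrix $G$ over $\cT_1$ of rank at most $sn$.  Index it by
  $0,\dots,2d$.  Theorem~\ref{thm:fr} gives analytic $sn\times n$
  polynomials $R_k(z)$ with $G_{km}=R_k^*R_m$.  Then
  $P=\sum_{k=0}^{2d}R_kw^k$ satisfies $P^*P=Q$.  Split $P$ into $s$
  square blocks.
\end{proof}

Sharpness for $d=1$ is due to \cite{DKMV}.  The smaller example below
works for the same reason as theirs: a factor of degree one would
force a function with a pole to be a trigonometric polynomial.

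\begin{theorem}
  \label{thm:sharp}
  For each $d\geq1$ there is a positive $2\times2$ trigonometric
  polynomial of degree $d$ in $w$ which is not a finite sum of
  hermitian squares of analytic polynomials of degree at most $2d-1$
  in $w$.
\end{theorem}

\begin{proof}
  Let $q=z-3$, $h=q^*q$ and
  \[
    T=\begin{pmatrix}h&q/q^*\\-q^*/q&-h\end{pmatrix},
    \quad\text{so that}\quad
    T+T^*=\begin{pmatrix}2h&0\\0&-2h\end{pmatrix},\quad
    T^*T=\begin{pmatrix}h^2+1&2q^2\\2(q^*)^2&h^2+1\end{pmatrix}.
  \]
  With $x$ as in Section~\ref{sec:rational}, put
  \[
    Q=|1-w|^2(xI-T)^*(xI-T)
    =|1+w|^2I-i(w-w^{-1})(T+T^*)+|1-w|^2T^*T .
  \]
  This is a positive trigonometric polynomial of degree one in $w$.

  Suppose that $Q=P^*P$, where $P$ is analytic, has any number of
  rows, and has degree at most one in $w$.  Write $P=(1-w)(Ax+B)$ with
  $A,B$ over $\C[z]$.  Then
  \[
    (Ax+B)^*(Ax+B)=(xI-T)^*(xI-T),\qquad z\in\T,\ x\in\R,
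  \]
  and in particular $A^*A=I$.  For $z\in\T$ one has $h\geq4$, so
  $T(z)$ has the distinct real eigenvalues $\pm\sqrt{h^2-1}$.  Taking
  $x$ to be each of these shows that $AT+B$ annihilates a basis of
  eigenvectors.  Hence $T=-A^*B$ is over $\cT_1$.  This is impossible,
  since $q/q^*$ has a pole at $1/3$.

  For general $d$, suppose that $Q(z,w^d)=P^*P$ with $P$ analytic of
  degree at most $2d-1$ in $w$.  Write
  $P=\sum_{r=0}^{d-1}w^rP_r(z,w^d)$, so that each $P_r$ has degree at
  most one in its second variable.  Averaging over the substitutions
  $w\mapsto\omega w$, $\omega^d=1$, gives $Q=\sum P_r^*P_r$, which has
  just been excluded.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Once Hilbert's theorem has supplied a rational factorization, the
proof of Theorem~\ref{thm:two} consists of finitely many explicit row
and column operations, none of which adds a row.  This is why
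Hilbert's count survives.  For $n=1$, taking real and imaginary parts
shows that every non-negative trigonometric polynomial on $\T^2$ is a
sum of four squares of real valued trigonometric polynomials.  The
number two in Theorem~\ref{thm:two} cannot be lowered, since the
positive polynomial $5+z+z^{-1}+w+w^{-1}$ is irreducible in $\cT_2$
and so is not of the form $p^*p$.

For $d_2=1$, Theorem~\ref{thm:degree} gives two squares and the sharp
degree bound in a single factorization.  Whether the same can be done
for $d_2\geq2$ is not settled here.  The method also relies on the
torus being a product of circles, and does not recover the results
of~\cite{DKMV} for other surfaces.

\end{document}
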